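\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\Ue}{U_{\mathrm{eff}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{A short proof of the uniqueness of the ground state\\ of the Holstein--Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyao proved that the half-filled Holstein--Hubbard model on a connected bipartite lattice has a unique ground state in each $S^{(z)}$-sector, provided that the effective Coulomb interaction is positive definite. We give a short proof of this theorem, including its assertions on the magnetic structure. After completing a square, the Coulomb interaction and the phonon momenta enter the Hamiltonian in the same way, as double commutators, and Lieb's argument for the Hubbard model applies to both at once. Neither the Lang--Firsov transformation nor a functional integral is needed. The proof also covers the critical coupling and determines the total spin.
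\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Background}

Lieb's proof of uniqueness for the Hubbard model \cite{Lieb} regards a wave function as a matrix $\Psi$ and has two steps. First, if $\Psi$ is a self-adjoint ground state, then so is $|\Psi|$. Second, the kernel of a positive ground state is invariant under so many operators that it must vanish.

Freericks and Lieb \cite{FL} included phonons by letting $\Psi$ depend on the phonon coordinates. They showed that passing to $|\Psi|$ does not raise the phonon kinetic energy, and they studied the kernel through a differentiable spectral projection on a ball where its dimension is constant. Their theorem covers the Holstein model with an attractive on-site interaction, but not with a repulsive one.

The repulsive case was settled by Miyao \cite{Miyao1}. He removes the linear electron-phonon coupling by the Lang--Firsov transformation, which attaches phonon-dependent phases to the hopping matrix. He then proves that the heat semigroup improves positivity with respect to a Hilbert cone. This requires a Duhamel expansion, a Feynman--Kac formula with product integrals, and lower bounds on oscillatory integrals along Brownian bridges. The total spin was found afterwards in \cite{Miyao2}, by combining the uniqueness with two limiting arguments. The method of operator inequalities was developed further in \cite{Miyao3,MT}. We know of no earlier proof of the theorem that avoids the ergodicity analysis of the semigroup.

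In this paper, we show that Lieb's two steps are enough. We represent the phonons so that the electrons couple to the \emph{derivatives} in the phonon variables. Up to a constant, the Hamiltonian then becomes
\begin{equation}\label{intro}
\Psi\longmapsto \frac12\sum_{A}[A,[A,\Psi]]+T\Psi+\Psi T+V\Psi .
\end{equation}
Here $T$ is the original hopping matrix, $V$ is a scalar potential, and each $A$ is a symmetric differential operator of order at most one. Operators of this form are familiar from noncommutative Dirichlet forms \cite{AH}. Lieb's kernel argument works for (\ref{intro}) if the kernel is taken to be the space of \emph{test functions} annihilated by $\Psi$. In particular, we never have to follow the rank or the spectral projections of $\Psi$.

The two-step scheme, the use of matrix-valued functions and the appeal to elliptic regularity come from \cite{Lieb,FL}. The total spin is identified by the overlap argument of Lieb and Mattis \cite{LM}. Our contribution is the use of (\ref{intro}) for the repulsive model and the resulting proof of Proposition \ref{Kernel}.

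\subsection{The model}

Let $G=(\Lambda,E)$ be a finite bipartite graph with vertex classes $\Lambda_e$ and $\Lambda_o$. Put $\gamma_x=1$ on $\Lambda_e$ and $\gamma_x=-1$ on $\Lambda_o$. Let $t,U,g$ be real symmetric matrices indexed by $\Lambda$, with $t_{xy}=0$ unless $\{x,y\}\in E$, and let $\omega_0>0$. We study
\begin{align}
H=&-\sum_{x,y\in\Lambda}\sum_{\sigma\in\{\up,\dn\}}t_{xy}c_{x\sigma}^*c_{y\sigma}
+\frac12\sum_{x,y\in\Lambda}U_{xy}(n_x-1)(n_y-1)\nonumber\\
&+\sum_{x,y\in\Lambda}g_{xy}n_x(b_y^*+b_y)+\omega_0\sum_{x\in\Lambda}b_x^*b_x .
\end{align}
The $c_{x\sigma}$ and $b_x$ are the usual electron and phonon annihilation operators on Fock space, $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $n_x=n_{x\up}+n_{x\dn}$. The operator $H$ is self-adjoint on the domain of the phonon number operator.

Set $S_{x+}=c_{x\up}^*c_{x\dn}$ and $S_{x-}=S_{x+}^*$. The spin and pseudospin operators are
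\begin{align*}
S^{(z)}&=\frac12\sum_x(n_{x\up}-n_{x\dn}), & S_+&=S_-^*=\sum_xS_{x+},\\
\tilde S^{(z)}&=\frac12\sum_x(1-n_x), & \tilde S_+&=\tilde S_-^*=\sum_x\gamma_xc_{x\up}c_{x\dn}.
\end{align*}
We put $S_{\rm tot}^2=(S^{(z)})^2+\frac12(S_+S_-+S_-S_+)$ and define $\tilde S_{\rm tot}^2$ in the same way. Let $\tilde P$ be the orthogonal projection onto $\ker\tilde S^2_{\rm tot}$.

For $M\in\{-|\Lambda|/2,-|\Lambda|/2+1,\dots,|\Lambda|/2\}$, let $\mathfrak H_M$ be the subspace on which $\sum_xn_x=|\Lambda|$ and $S^{(z)}=M$. We write $H_M$ for the restriction of $H$ to $\mathfrak H_M$.

\subsection{Ground state properties}

The effective Coulomb interaction is the matrix
\begin{equation}
\Ue=U-\frac{2}{\omega_0}g^2 .
\end{equation}
We work under three conditions.
\begin{description}
\item[(A. 1)] The sum $g_*=\sum_{x}g_{xy}$ does not depend on $y$.
\item[(A. 2)] $G$ is connected, and $t_{xy}\ne0$ on every edge.
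\item[(A. 3)] $\Ue$ is positive semi-definite and $U$ is positive definite.
\end{description}
The first two are those of \cite{Miyao1}. There, $\Ue$ is assumed to be positive definite, which implies {\bf (A. 3)} because $U\ge\Ue$.

\begin{Thm}\label{Main}
Let $|\Lambda|$ be even, and assume {\bf (A. 1)}--{\bf (A. 3)}. Then, for every $M$, the Hamiltonian $H_M$ has a ground state $\varphi_M$, which is unique up to a scalar. It has the following properties:
\begin{itemize}
\item[{\rm (i)}] $\tilde P\varphi_M\neq0$.
\item[{\rm (ii)}] $S_{\rm tot}^2\varphi_M=S(S+1)\varphi_M$, where $S=\max\big\{|M|,\frac12\big||\Lambda_e|-|\Lambda_o|\big|\big\}$.
\item[{\rm (iii)}] If $|M|<|\Lambda|/2$, then $\gamma_x\gamma_y\la\varphi_M,S_{x+}S_{y-}\varphi_M\ra>0$ for all $x,y\in\Lambda$.
\end{itemize}
\end{Thm}

\begin{rem}{\rm
In \cite{Miyao1}, (iii) is stated for every $M$, but the two extreme values have to be excluded. In those sectors the electrons are fully polarized. The normalized correlation then equals $\delta_{xy}$ for $M=|\Lambda|/2$ and $0$ for $M=-|\Lambda|/2$. With this necessary correction, Theorem \ref{Main} contains the whole uniqueness theorem of \cite{Miyao1}. The bound on the charge susceptibility in that paper is a separate result, which we do not discuss. $\diamondsuit$
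}\end{rem}

\begin{example}{\rm
For $U_{xy}=U_0\delta_{xy}$ with $U_0>0$ and $g_{xy}=g_0\delta_{xy}$, condition {\bf (A. 3)} reads $|g_0|\le\sqrt{\omega_0U_0/2}$. Equality, that is, $\Ue=0$, is allowed here, whereas the uniqueness theorems of \cite{Miyao1,Miyao2} exclude it. For the Kondo lattice model, the critical case was treated in \cite{MT} with the help of the exchange interaction. $\diamondsuit$
}\end{example}

\subsection{Organization}

Section \ref{Prel} lists the textbook facts that we use and proves two lemmas on matrices. In Section \ref{Expr}, we derive (\ref{intro}). Theorem \ref{Main} is proved in Section \ref{Pf}.

\section{Preliminaries}\label{Prel}

\subsection{Standard facts}

Let $\Q=\R^\Lambda$, $p_x=-\im\partial/\partial q_x$ and $V(q)=\frac12\omega_0^2|q|^2$. Besides the spectral theorem, we need the following.

\begin{description}
\item[(F. 1)] Consider $-\frac12\Delta+V+W$ on $L^2(\Q;\mathbb C^D)$, where $W$ is a symmetric differential operator of order at most one with constant matrix coefficients. Since $W$ is infinitesimally bounded relative to the harmonic oscillator, this operator is self-adjoint on the domain of the oscillator, is bounded below, and has compact resolvent. Its form domain is $\{f\in H^1:|q|f\in L^2\}$, and its ground states are exactly the minimizers of the Rayleigh quotient on that domain \cite{RS}.
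\item[(F. 2)] If $f\in H^1_{\rm loc}$ and $\Delta f\in H^k_{\rm loc}$ with $k\ge0$, then $f\in H^{k+2}_{\rm loc}$ \cite[\S6.3.1]{Evans}. By iteration, the eigenfunctions in {\bf (F. 1)} are smooth.
\item[(F. 3)] Let $f\in C^2(\Q)$ satisfy $f\ge0$ and $\Delta f\le cf$, where $c\ge0$ is continuous. Then either $f\equiv0$ or $f>0$ everywhere. This is the strong maximum principle \cite[Theorem 3.5]{GT}.
\end{description}

\subsection{Two lemmas on matrices}

For a self-adjoint matrix $B$, put $|B|=\sqrt{B^2}$ and $B_\pm=\frac12(|B|\pm B)$. Then $B_\pm\ge0$ and $B_+B_-=0$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

\begin{lemm}\label{Abs}
For self-adjoint matrices $B$ and $C$, we have $\big\||B|-|C|\big\|_2\le\|B-C\|_2$.
\end{lemm}
{\it Proof.} We have $\|B-C\|_2^2-\big\||B|-|C|\big\|_2^2=4\Tr[B_+C_-+B_-C_+]\ge0$. $\Box$
\medskip

Fix an ordering of $\Lambda$ and an integer $0\le m\le|\Lambda|$. Let $\F=\wedge^m\ell^2(\Lambda)$, with the standard basis $e_X$ indexed by the $m$-element subsets $X\subseteq\Lambda$. Using spinless fermion operators $c_x$, define
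\begin{equation}
h_{xy}=c_x^*c_y,\qquad \n_x=h_{xx}\qquad\text{on }\F .
\end{equation}
These are real matrices, and $h_{xy}^*=h_{yx}$.

\begin{lemm}\label{Irr}
Let $G$ be connected. If a subspace $\mathfrak K\ne\{0\}$ of $\F$ is invariant under $h_{xy}$ and $h_{yx}$ for all $\{x,y\}\in E$, then $\mathfrak K=\F$.
\end{lemm}
{\it Proof.} Since $[h_{xy},h_{yz}]=h_{xz}$ for $x\ne z$, following a shortest path shows that $\mathfrak K$ is invariant under every $h_{xy}$ with $x\neq y$. The product of the operators $h_{xy}h_{yx}=\n_x(1-\n_y)$ over all $x\in X$ and $y\notin X$ is the projection onto $e_X$. Hence $\mathfrak K$ contains some $e_X$. For $x\in X$ and $y\notin X$, the matrix $h_{yx}$ maps $e_X$ to $\pm e_{(X\setminus\{x\})\cup\{y\}}$. Thus $\mathfrak K$ contains every basis vector. $\Box$

\section{An expression of the Hamiltonian}\label{Expr}

From now on, we fix $M$ and take $m=|\Lambda|/2-M$. Let $\mathscr L^2(\F)$ be the space of operators on $\F$ with the Hilbert--Schmidt inner product.

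\subsection{The hole-particle transformation}

Let $\Omega$ be the electron state with one up-spin electron at every site, and put $d_x=\gamma_xc_{x\up}^*$. The operators $c_{x\dn}$ and $d_x$ satisfy the canonical anticommutation relations and annihilate $\Omega$. Hence the vectors
\begin{equation}\label{basis}
|X,Y\ra=c_{x_1\dn}^*\cdots c_{x_m\dn}^*\,d_{y_1}^*\cdots d_{y_m}^*\Omega,
\end{equation}
with $X=\{x_1<\dots<x_m\}$ and $Y=\{y_1<\dots<y_m\}$, form an orthonormal basis of the electronic factor of $\mathfrak H_M$. We identify this factor with $\mathscr L^2(\F)$ by $|X,Y\ra\mapsto|e_X\ra\la e_Y|$.

Then $c_{x\dn}^*c_{y\dn}$ is left multiplication by $h_{xy}$, and $d_x^*d_y$ is right multiplication by the transpose $h_{yx}$. Because $c_{x\up}^*c_{y\up}=\gamma_x\gamma_y(\delta_{xy}-d_y^*d_x)$, we obtain
\begin{equation}
c_{x\dn}^*c_{y\dn}\Psi=h_{xy}\Psi,\qquad
c_{x\up}^*c_{y\up}\Psi=\gamma_x\gamma_y\Psi(\delta_{xy}-h_{xy}).
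\end{equation}
On an edge, $\gamma_x\gamma_y=-1$. Therefore the hopping term of $H$ acts as $\Psi\mapsto T\Psi+\Psi T$, where
\begin{equation}
T=-\sum_{x,y}t_{xy}h_{xy}=T^* .
\end{equation}
Put $\rho_x=n_x-1$, and note that $S_{x+}S_{y-}=c_{x\up}^*c_{y\up}(\delta_{xy}-c_{y\dn}^*c_{x\dn})$. The same formulas give
\begin{align}
\rho_x\Psi&=[\n_x,\Psi],\label{rho}\\
S_{x+}S_{y-}\Psi&=\gamma_x\gamma_yB_{xy}^*\Psi B_{xy},\qquad B_{xy}=\delta_{xy}-h_{xy}.\label{spin}
\end{align}

\subsection{The Schr\"odinger representation}

We realize the phonon Fock space as $L^2(\Q)$ in such a way that
\begin{equation}
b_x=\frac{p_x-\im\omega_0q_x}{\sqrt{2\omega_0}}-\frac{g_*}{\omega_0}.
\end{equation}
This differs from the usual Schr\"odinger representation by the phase change $b_x\mapsto-\im b_x$ and a constant displacement. Both are unitarily implemented and preserve the domain of the number operator. Thus
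\[
\mathfrak H_M=L^2(\Q;\mathscr L^2(\F)),
\]
and a state is a matrix-valued function $\Psi(q)$.

By {\bf (A. 1)} and half-filling, $\sum_{x,y}g_{xy}\rho_x=g_*\sum_x\rho_x=0$. Setting $u=\sqrt{2/\omega_0}\,g$, we find
\begin{align}
&\sum_{x,y}g_{xy}n_x(b_y^*+b_y)+\omega_0\sum_yb_y^*b_y\nonumber\\
&\quad=\sum_{x,y}g_{xy}\rho_x(b_y^*+b_y)+\omega_0\sum_y\Big(b_y+\frac{g_*}{\omega_0}\Big)^*\Big(b_y+\frac{g_*}{\omega_0}\Big)-\frac{|\Lambda|g_*^2}{\omega_0}\nonumber\\
&\quad=\sum_{x,y}u_{xy}\rho_xp_y+\frac12\sum_yp_y^2+V-C,\label{phonon}
\end{align}
where $C=|\Lambda|(g_*^2/\omega_0+\omega_0/2)$. We put $\mathbb H=H_M+C$. By (\ref{phonon}), facts {\bf (F. 1)} and {\bf (F. 2)} apply to $\mathbb H$. In particular, ground states exist and are smooth.

\subsection{Completing the square}

Let $w=\Ue^{1/2}$, which is a real symmetric matrix. Since $U=u^2+w^2$, we have
\begin{align}
&\frac12\sum_yp_y^2+\sum_{x,y}u_{xy}\rho_xp_y+\frac12\sum_{x,y}U_{xy}\rho_x\rho_y\nonumber\\
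&\qquad=\frac12\sum_y\Big(p_y+\sum_xu_{xy}\rho_x\Big)^2+\frac12\sum_y\Big(\sum_xw_{xy}\rho_x\Big)^2 .\label{square}
\end{align}
Let $\mathcal A$ be the following family of $2|\Lambda|$ symmetric operators on $C_c^\infty(\Q;\F)$:
\begin{equation}
p_y+\sum_xu_{xy}\n_x,\qquad\sum_xw_{xy}\n_x\qquad(y\in\Lambda).
\end{equation}
Each $A\in\mathcal A$ has the form $A=\eta_A\cdot p+\xi_A\cdot\n$ with $\eta_A,\xi_A\in\R^\Lambda$. If a smooth matrix-valued function $\Psi$ is regarded as a multiplication operator, then $[A,\Psi]$ is multiplication by the function
\begin{equation}\label{comm}
[A,\Psi]=(\eta_A\cdot p)\Psi+[\xi_A\cdot\n,\Psi].
\end{equation}
We use (\ref{comm}) as the definition of $[A,\Psi]$ for nonsmooth $\Psi$. Combining (\ref{rho}), (\ref{phonon}) and (\ref{square}), we arrive at the following.

\begin{Prop}\label{Rep}
The Hamiltonian acts as
\begin{equation}\label{H}
\mathbb H\Psi=\frac12\sum_{A\in\mathcal A}[A,[A,\Psi]]+T\Psi+\Psi T+V\Psi .
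\end{equation}
Moreover, $\sum_A\xi_A\xi_A^{\mathsf T}=u^2+w^2=U$. Hence, by {\bf (A. 3)}, the vectors $\xi_A$ span $\R^\Lambda$.
\end{Prop}

\section{Proof of Theorem \ref{Main}}\label{Pf}

\subsection{Strategy}

We call a state $\Psi$ \emph{self-adjoint} if $\Psi(q)=\Psi(q)^*$ for a.e.\ $q$, and \emph{positive} if $\Psi(q)\ge0$ for a.e.\ $q$. The states $|\Psi|$ and $\Psi_\pm$ are defined pointwise. Ground states are nonzero by convention, and we always take their smooth representatives. Let $\lambda$ be the lowest eigenvalue of $\mathbb H$.

Lieb's two steps take the following form.

\begin{Prop}\label{Modulus}
If $\Psi$ is a self-adjoint ground state, then $|\Psi|$ is a ground state.
\end{Prop}

\begin{Prop}\label{Kernel}
Let $\Psi$ be a positive ground state.
\begin{itemize}
\item[{\rm (i)}] $\Tr\,\Psi(q)>0$ for every $q\in\Q$.
\item[{\rm (ii)}] If $v\in C^\infty(\Q;\F)$ and $\Psi v\equiv0$, then $v\equiv0$.
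\end{itemize}
\end{Prop}
Applying (ii) to each column, we see that $\Psi\Phi\equiv0$ implies $\Phi\equiv0$ for every smooth matrix-valued function $\Phi$.

\medskip\noindent
{\it Proof of uniqueness, given Propositions \ref{Modulus} and \ref{Kernel}.}
Since $[A,\Psi]^*=-[A,\Psi^*]$, the operator $\mathbb H$ commutes with the pointwise adjoint. Hence $\ker(\mathbb H-\lambda)$ is spanned by self-adjoint ground states.

Let $\Psi$ be one of them. By Proposition \ref{Modulus}, both $\Psi_+$ and $\Psi_-$ lie in $\ker(\mathbb H-\lambda)$, so both are smooth. As $\Psi_+\Psi_-\equiv0$, Proposition \ref{Kernel} (ii) shows that one of them vanishes. Thus $\Psi$ or $-\Psi$ is positive, and $\Tr\,\Psi(0)\ne0$ by Proposition \ref{Kernel} (i).

The real-linear functional $\Psi\mapsto\Tr\,\Psi(0)$ is therefore injective on the self-adjoint elements of $\ker(\mathbb H-\lambda)$. It follows that this eigenspace is one-dimensional and is spanned by a positive ground state. $\Box$

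\subsection{Proof of Proposition \ref{Modulus}}

By (\ref{H}), the energy of a self-adjoint $\Psi$ in the form domain is
\begin{equation}\label{form}
\frac12\sum_{A\in\mathcal A}\big\|[A,\Psi]\big\|^2+\int_\Q\Tr\big[(2T+V)\Psi^2\big]\,dq .
\end{equation}
The norms $\|\Psi\|$ and $\||q|\Psi\|$ and the integral in (\ref{form}) depend only on $\Psi^2=|\Psi|^2$.

Fix $A\in\mathcal A$. The operator $[A,\cdot\,]$ is the self-adjoint generator of the unitary group
\[
(\alpha_s\Psi)(q)=\ex^{\im s\xi_A\cdot\n}\,\Psi(q+s\eta_A)\,\ex^{-\im s\xi_A\cdot\n}
\]
on $\mathfrak H_M$. Clearly $\alpha_s|\Psi|=|\alpha_s\Psi|$, so Lemma \ref{Abs} gives
\[
\big\|\alpha_s|\Psi|-|\Psi|\big\|\le\|\alpha_s\Psi-\Psi\|\le|s|\,\big\|[A,\Psi]\big\| .
\]
Divide by $|s|$ and let $s\to0$. By the spectral theorem and Fatou's lemma, $|\Psi|$ lies in the domain of $[A,\cdot\,]$, and $\|[A,|\Psi|]\|\le\|[A,\Psi]\|$.

Each $p_y$ differs from one of the operators $[A,\cdot\,]$ by a bounded operator, so $|\Psi|\in H^1$. Thus $|\Psi|$ belongs to the form domain, has the same norm as $\Psi$, and has no larger energy. By {\bf (F. 1)}, it is a ground state. $\Box$

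\subsection{Proof of Proposition \ref{Kernel}}

(i) Put $f=\Tr\,\Psi\ge0$. Matrix commutators are traceless, so the trace of the equation $\mathbb H\Psi=\lambda\Psi$ reads
\[
\tfrac12\Delta f=(V-\lambda)f+2\Tr[T\Psi]\le\big(V+|\lambda|+2\|T\|\big)f .
\]
Since $f\not\equiv0$, fact {\bf (F. 3)} gives $f>0$.

\medskip\noindent
(ii) Multiplying $v$ by cutoff functions, we see that it suffices to prove that
\[
\mathcal N=\{v\in C_c^\infty(\Q;\F):\Psi v\equiv0\}
\]
is $\{0\}$. As an identity between operators on $C_c^\infty(\Q;\F)$, the eigenvalue equation is
\begin{equation}\label{eig}
\sum_{A\in\mathcal A}\Big(\tfrac12A^2\Psi-A\Psi A+\tfrac12\Psi A^2\Big)+T\Psi+\Psi T+(V-\lambda)\Psi=0 .
\end{equation}

Take the expectation of (\ref{eig}) in $v\in\mathcal N$. Every term that begins or ends with $\Psi$ drops out, and we are left with
\[
\sum_{A\in\mathcal A}\la Av,\Psi Av\ra=0 .
\]
Because $\Psi\ge0$, this forces $\Psi Av\equiv0$ for every $A$. Hence $A\mathcal N\subseteq\mathcal N$, and so $A^2\mathcal N\subseteq\mathcal N$ as well. If we now apply (\ref{eig}) to $v$, only the term $\Psi Tv$ remains. Hence $T\mathcal N\subseteq\mathcal N$.

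Let $\mathcal B$ be the linear space of constant matrices that leave $\mathcal N$ invariant. It contains $T$. If $B\in\mathcal B$, then $[\xi_A\cdot\n,B]=[A,B]\in\mathcal B$. Since the $\xi_A$ span $\R^\Lambda$, the space $\mathcal B$ is invariant under every $D_z=[\n_z,\cdot\,]$. From $D_zh_{xy}=(\delta_{zx}-\delta_{zy})h_{xy}$, we obtain, for each edge $\{x,y\}$,
\[
D_xD_yT=t_{xy}(h_{xy}+h_{yx}),\qquad (1+D_x)D_xD_yT=2t_{xy}h_{xy}.
\]
By {\bf (A. 2)}, both $h_{xy}$ and $h_{yx}$ belong to $\mathcal B$.

For each $q$, the subspace $\{v(q):v\in\mathcal N\}$ of $\F$ is therefore invariant under all these matrices. It is contained in $\ker\Psi(q)$, which is a proper subspace by (i). By Lemma \ref{Irr}, it is $\{0\}$. $\Box$

\subsection{Completion of the proof of Theorem \ref{Main}}

Let $\Psi$ be the positive ground state, which represents $\varphi_M$.

\medskip\noindent
{\it Proof of} (i). By Proposition \ref{Kernel} (ii), $\Psi e_X\not\equiv0$ for every $X$. Since $\Psi\ge0$, taking $F(q)=\ex^{-|q|^2}$ we obtain
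\begin{equation}\label{overlap}
\big\la\,|X,X\ra\otimes F,\ \varphi_M\big\ra=\int_\Q F(q)\la e_X,\Psi(q)e_X\ra\,dq>0\qquad\text{for every }X .
\end{equation}
The state $|X,X\ra$ has exactly one electron at each site, so it is annihilated by $\tilde S_\pm$ and $\tilde S^{(z)}$. Thus $|X,X\ra\otimes F\in\ker\tilde S^2_{\rm tot}$, and (\ref{overlap}) gives $\tilde P\varphi_M\ne0$.

\medskip\noindent
{\it Proof of} (ii). Since $S_{\rm tot}^2$ commutes with $H_M$, uniqueness implies that $\varphi_M$ is an eigenvector of $S_{\rm tot}^2$, with spin at least $|M|$. This is all that is asserted in \cite{Miyao1}. To find the value, it suffices to exhibit a vector of spin $S$ that is not orthogonal to $\varphi_M$.

Put $s_x=\gamma_xS_{x-}=c_{x\dn}^*d_x^*$. These operators commute and satisfy $s_x^2=0$. By (\ref{basis}),
\[
|X,X\ra=(-1)^{m(m-1)/2}\prod_{x\in X}s_x\,\Omega .
\]
Let $S$ be as in the theorem, and let $k=|\Lambda|/2-S$. Then $0\le k\le\min\{|\Lambda_e|,|\Lambda_o|\}$. Choose distinct sites $x_1,\dots,x_k\in\Lambda_e$ and $y_1,\dots,y_k\in\Lambda_o$, and let $R$ be the set of the remaining $2S$ sites. Define
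\[
\chi=\prod_{j=1}^k(S_{x_j-}-S_{y_j-})\Big(\sum_{z\in R}S_{z-}\Big)^{S-M}\Omega .
\]
This vector consists of $k$ singlets and a symmetric state of $2S$ spins. It is nonzero, has total spin $S$, and satisfies $S^{(z)}\chi=M\chi$.

We have $S_{x_j-}-S_{y_j-}=s_{x_j}+s_{y_j}$. If $S>|M|$, then $k=\min\{|\Lambda_e|,|\Lambda_o|\}$, so $R$ lies in one sublattice and $\sum_{z\in R}S_{z-}=\pm\sum_{z\in R}s_z$. If $S=|M|$, then $S-M$ is $0$ or $|R|$, so the last factor is $1$ or a real multiple of $\prod_{z\in R}s_z$. In both cases, $\chi$ or $-\chi$ is a linear combination of the $|X,X\ra$ with nonnegative coefficients. By (\ref{overlap}), $\la\chi\otimes F,\varphi_M\ra\neq0$.

\medskip\noindent
{\it Proof of} (iii). Write $B=B_{xy}$. By (\ref{spin}),
\begin{equation}\label{corr}
\gamma_x\gamma_y\la\varphi_M,S_{x+}S_{y-}\varphi_M\ra
=\int_\Q\Tr[\Psi B^*\Psi B]\,dq
=\int_\Q\big\|\Psi^{1/2}B\Psi^{1/2}\big\|_2^2\,dq\ge0 .
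\end{equation}
Suppose that this vanishes. Then $\Psi B\Psi\equiv0$, and Proposition \ref{Kernel} (ii) gives $B\Psi\equiv0$. Taking adjoints, we get $\Psi B^*\equiv0$, and the same proposition gives $B=0$.

However, $|M|<|\Lambda|/2$ means that $0<m<|\Lambda|$. If $x\ne y$, we can choose $X$ with $y\in X$ and $x\notin X$. If $x=y$, we can choose $X$ with $x\notin X$. In either case $Be_X\ne0$, a contradiction. $\Box$

\begin{rem}{\rm
Proposition \ref{Modulus} uses neither {\bf (A. 2)} nor the positive definiteness of $U$. Thus a positive ground state $\Psi$ exists whenever {\bf (A. 1)} holds and $\Ue\ge0$. It satisfies (\ref{corr}), and it satisfies (\ref{overlap}) for at least one $X$, because $\Tr\,\Psi\not\equiv0$. This also recovers the theorem of \cite{Miyao1} on semi-definite $\Ue$: some ground state has $\tilde P\varphi_M\neq0$ and obeys the non-strict version of (iii). $\diamondsuit$
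}\end{rem}

\end{document}
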